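\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\eps{\epsilon}\def\D{\mathsf D}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cW{\mathcal W}
\allowdisplaybreaks

\title{Trickle-Down Theorems for Path Complexes\\ from Every Co-dimension and in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

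\begin{document}
\maketitle

\begin{abstract}
Leake, Lindberg and Oveis Gharan proved that in a connected path complex the bound $\lambda_2\le 1/2$ descends from links of co-dimension $2$ to all links. We show that the descent can start at any fixed co-dimension $k$. If the down-up walk on each link with $m\le k$ consecutive parts has spectral gap at least $\frac1m(1-\cos\frac{\pi}{k+1})$, then every link satisfies $\lambda_2\le 1/2+O_k(1/\codim)$. For each $k$, neither the threshold nor the constant $1/2$ can be improved. At the threshold itself, the down-up walk on a complex with $d$ parts still has gap $\Omega_k(d^{-3})$.

We also extend the conclusion from the graph Laplacian to the Laplacians of all degrees. Among connected path complexes that are $1/2$-top-link expanders, the Boolean lattice has the smallest spectral gap in every degree. Under the hypothesis at co-dimension $k$, this holds asymptotically in each fixed degree.
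\end{abstract}

\section{Introduction}

Let $X$ be a finite {\bf $d$-partite} simplicial complex, so that each facet has exactly one vertex in each of the parts $T_1,\dots,T_d$. Let $\mu$ be a distribution of full support on the facets. For a face $\tau$ put $\codim(\tau)=d-|\tau|$. The {\bf link} $X_\tau$ is obtained by conditioning $\mu$ on containing $\tau$ and then deleting $\tau$. We write $P_\tau$ for the random walk on the $1$-skeleton of $X_\tau$, where an edge is weighted by the probability that it lies in the random facet. The complex is {\bf connected} if this graph is connected whenever $\codim(\tau)\ge2$.

We call $(X,\mu)$ an {\bf $\alpha$-local spectral expander} if $\lambda_2(P_\tau)\le\alpha$ for all such $\tau$, and an {\bf $\alpha$-top-link expander} if this holds when $\codim(\tau)=2$. It is a {\bf top-link path complex} if, for $|i-j|\ge2$, the vertices in $T_i$ and $T_j$ are independent given all other vertices. Maximal chains of ranked posets are the basic example.

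For general complexes, Oppenheim's trickle-down theorem \cite{Opp18} needs top-link expansion of order $1/d$. For path complexes a small constant suffices \cite{AO23}, and Leake, Lindberg and Oveis Gharan found the best one.

\begin{theorem}[\cite{LLO25}]\label{thm:LLO}
Every connected top-link path complex that is a $1/2$-top-link expander is a $1/2$-local spectral expander.
\end{theorem}

Leake and Oveis Gharan \cite{LO25} extended this to other patterns of dependence between the parts. Chen and Liu \cite{CL26}, who credit an independent proof to Guo and Zhang, obtained the sharp gap of the down-up walk. Leake and Li \cite{LL26} obtained sharp bounds for marginals and blocks. All of these theorems start from the worst links of co-dimension $2$. If, for each pair of consecutive parts, one such link has second eigenvalue $1/2+\eps$, then none of them applies for large $d$.

We start from larger links. Recall that the {\bf down-up walk} picks a uniformly random part and resamples its vertex given the others.

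\begin{definition}[Block Expanders]
$(X,\mu)$ is a {\bf $(k,\gamma)$-block expander} if, for every face $\tau$ that misses exactly $m\le k$ consecutive parts, the down-up walk on $X_\tau$ has spectral gap at least $\gamma/m$. Links with one facet impose no condition. We put
\[ \gamma_k=1-\cos\frac{\pi}{k+1}. \]
\end{definition}

A top-link path complex is a $(2,\gamma_2)$-block expander exactly when it is a $1/2$-top-link expander. If it is also connected, it is then a $(k,\gamma_k)$-block expander for every $k$ (Theorem~\ref{thm:known}). So each instance of the following theorem has a weaker hypothesis than Theorem~\ref{thm:LLO}.

\begin{theorem}[Trickle-down from Co-dimension $k$]\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ such that every connected top-link path complex that is a $(k,\gamma_k)$-block expander satisfies
\[ \lambda_2(P_\tau)\le\frac12+\frac{C_k}{\codim(\tau)}\qquad\text{whenever }\codim(\tau)\ge2 . \]
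\end{theorem}

Some error term is needed, since the hypothesis permits $\lambda_2=\cos\frac\pi{k+1}$ in co-dimension $2$. The threshold and the leading constant are both exact.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $k\ge2$ and $0<\gamma<\gamma_k$. For every $d\ge2$ there is a connected $d$-partite top-link path complex that is a $(k,\gamma)$-block expander and has $\lambda_2(P_\varnothing)\ge1-O_{k,\gamma}(1/d)$. There is also one that is a $(k,\gamma_k)$-block expander and has $\lambda_2(P_\varnothing)\ge1/2$.
\end{theorem}

The gap of order $d^{-3}$ obtained in \cite{LLO25}, which is tight already for $k=2$, survives as well.

\begin{theorem}[Main Algorithmic]\label{thm:alg}
Under the hypotheses of Theorem~\ref{thm:main}, the down-up walk on $X$ has spectral gap $\Omega_k(d^{-3})$.
\end{theorem}

For an example, consider the hard-core model on a path with fugacity $z$. Its worst top links have second eigenvalue $z/(1+z)$, so the earlier theorems do not apply to long paths when $z>1$. At $z=1$, the only link on at most three consecutive sites that is not already a two-site system has five states, forming a $4$-cycle with a pendant vertex. The non-zero Laplacian eigenvalues of this graph are $2$ and the roots of $x^3-8x^2+18x-10$, all larger than $0.8$. So the model is a $(3,0.4)$-block expander. Since $\gamma_3<0.3$, our theorems apply on an interval of fugacities beyond $1$.

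\subsection{Laplacians of Higher Degree}
Let $C^q$ be the space of real functions on faces with $q$ vertices, with norm $\|f\|^2=\sum_\tau\mathbb P_{\sigma\sim\mu}[\tau\subseteq\sigma]f(\tau)^2$. Orient faces by the order of the parts, and let $\D:C^q\to C^{q+1}$ be the coboundary map. For $1\le q\le d-1$ define
\[ \gap_q(X)=\inf\{\|\D f\|^2: f\in C^q,\ \|f\|=1,\ f\perp\D C^{q-1}\}. \]
Thus $\gap_1(X)=(d-1)(1-\lambda_2(P_\varnothing))$. Let $\mathbb B_d$ be the complex of chains of proper non-empty subsets of $[d+1]$, with the uniform distribution.

\begin{theorem}[Trickle-down in Every Degree]\label{thm:hodge}
Let $X$ be a connected $d$-partite top-link path complex and let $1\le q\le d-1$.
\begin{enumerate}
\item If $X$ is a $1/2$-top-link expander, then
\[ \gap_q(X)\ \ge\ \gap_q(\mathbb B_d)\ \ge\ \Big(1-\cos\frac{\pi}{q+2}\Big)\max\Big\{1,\frac{2(d-q)}{3(q+2)^2}\Big\}. \]
\item If $X$ is a $(k,\gamma_k)$-block expander, then $\gap_q(X)\ge\gap_q(\mathbb B_d)-O_k(q\log d)$.
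\end{enumerate}
\end{theorem}

The first inequality is optimal for all $d$ and $q$, because $\mathbb B_d$ satisfies the hypothesis. Since $\gap_1(\mathbb B_d)=(d-1)/2$, its case $q=1$ is Theorem~\ref{thm:LLO}. The proof is a matrix form of Garland's method \cite{Gar73}. The qualitative consequence of (1), vanishing of cohomology below the top degree, belongs to the theory of cosine matrices \cite{DJ02,Kas11,GO22}. Our contribution here is the optimal constant.

\subsection{Above the Threshold}
For $(1/2-\eps)$-top-link expanders, \cite{LLO25} bounds $\lambda_2(P_\tau)$ by $O(1/(\codim(\tau)\sqrt\eps))$. The same holds from every co-dimension.

\begin{theorem}\label{thm:above}
Let $k\ge3$ and $0<\delta\le1$. A connected top-link path complex that is a $(k,\gamma_k+\delta)$-block expander satisfies $\lambda_2(P_\tau)\le\frac{7}{(\codim(\tau)-1)\sqrt\delta}$ whenever $\codim(\tau)\ge2$.
\end{theorem}

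\subsection{Discussion}
Our hypothesis is modelled on finite-size criteria for frustration-free spin chains. In our notation, Knabe's threshold \cite{Kna88} is $1/k$, and that of Gosset and Mozgunov \cite{GM16} is $6/((k+1)(k+2))$; see \cite{LM19} for open boundaries. Both equal $\gamma_k$ for $k=2$ and exceed it for $k\ge3$. Gosset and Mozgunov observed that the Heisenberg ferromagnet rules out any threshold below $\gamma_k$. Such criteria certify a uniform gap strictly above a threshold. Theorem~\ref{thm:main} concerns the threshold itself. There the correlations can decay only polynomially, and the task is to find their exact profile (Theorem~\ref{thm:corr}).

For a tridiagonal matrix one would sum the local inequalities against sine cutoffs. This is IMS localization \cite{CFKS87}, and \cite{GM16} credits a calculation of this kind to Kitaev. The obstacle for complexes is that conditioning on both ends of a block does not preserve sums of functions of single vertices. We use the martingale decomposition familiar from \cite{Nac96} and remove the conditioning from one side only. A sum of local inequalities survives this step if its space of cutoffs rotates by at most $\pi/(k+1)$ per site (Lemma~\ref{lem:pass}). The cutoffs we need rotate too fast near their right end, and Section~\ref{sec:construct} embeds them in larger spaces that do not.

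Two questions remain open.
\begin{enumerate}
\item Our $C_k$ comes from a continuity argument and is not explicit. Can one take $C_k=O(k)$?
\item For fixed $k$, is $1/\codim(\tau)$ the true order of the error in Theorem~\ref{thm:main}?
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} restates the problem in terms of projections. Section~\ref{sec:l2g} reduces Theorem~\ref{thm:alg} to correlation bounds. Section~\ref{sec:schemes} introduces localization schemes, and Section~\ref{sec:construct} builds the ones we use. Theorems~\ref{thm:main} and~\ref{thm:above} are proved in Section~\ref{sec:trickle}, Theorem~\ref{thm:hodge} in Section~\ref{sec:hodge}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unless stated otherwise, $k\ge3$ is fixed and
\[ n=k+1,\qquad h=\lfloor n/2\rfloor\ge2,\qquad \theta=\pi/n,\qquad \lambda=\cos\theta=1-\gamma_k . \]
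The letters $C,c$ and the constants in $O(\cdot)$ are positive and depend only on $k$. We write $\Pi_U$ for the orthogonal projection onto $U$.

\subsection{Chains of Projections}
A {\bf chain} of length $d$ is a sequence $E_1,\dots,E_d$ of orthogonal projections on a finite-dimensional real inner product space such that $E_iE_j=E_jE_i$ for $|i-j|\ge2$. For $A\subseteq[d]$, let $E_A$ project onto $\bigcap_{j\in A}\Ran E_j$, and put $Q_A=I-E_A$. The operator $E_A$ is a polynomial in $\sum_{j\in A}E_j$. Hence, if $A$ and $B$ are at distance at least $2$,
\begin{equation}\label{eq:split}
E_{A\cup B}=E_AE_B=E_BE_A\qquad\text{and}\qquad Q_{A\cup B}\preceq Q_A+Q_B .
\end{equation}
The chain is {\bf $(k,\gamma)$-gapped} if $\gamma Q_J\preceq\sum_{j\in J}Q_j$ for every interval $J$ with $|J|\le k$. This property passes to {\bf subchains}, that is, restrictions to intervals.

Let $\cH_i=\Ran(E_{[d]\setminus\{i\}}-E_{[d]})$. For $i\ne j$, let $\rho_{ij}$ be the maximum of $\langle f,g\rangle$ over the unit balls of $\cH_i$ and $\cH_j$. Put $\rho_{ii}=1$ and $\eta=\lambda_{\max}(\rho)$. Then $\|\sum f_i\|^2\le\eta\sum\|f_i\|^2$ for $f_i\in\cH_i$. Taking adjoints gives $\sum_i\Pi_{\cH_i}\preceq\eta Q_{[d]}$, that is,
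\begin{equation}\label{eq:pin}
(d-\eta)Q_{[d]}\preceq\sum_{i=1}^d Q_{[d]\setminus\{i\}} .
\end{equation}

A connected top-link path complex gives a chain on $L^2(\mu)$, in which $E_j$ resamples the vertex in $T_j$. Connectivity makes the down-up walk on every link irreducible, so $E_A$ is the conditional expectation given the parts outside $A$. Thus the complex is a $(k,\gamma)$-block expander exactly when its chain is $(k,\gamma)$-gapped. By \eqref{eq:split}, all these hypotheses pass to links, with the inherited order of parts.

Here $\cH_i$ consists of the mean-zero functions of the vertex in $T_i$. The Rayleigh quotient of $I+(d-1)P_\varnothing$ at $(f_i)\in\bigoplus\cH_i$ is $\|\sum f_i\|^2/\sum\|f_i\|^2$. Functions constant on each part contribute only the simple eigenvalue $1$ and the eigenvalue $-1/(d-1)$ of $P_\varnothing$. Therefore
\begin{equation}\label{eq:eta}
\lambda_2(P_\varnothing)\le\frac{\eta-1}{d-1}.
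\end{equation}

\subsection{Known Bounds}
Let $\beta^{(d)}$ be the symmetric $d\times d$ matrix with $\beta^{(d)}_{ij}=\sqrt{\frac{i(d+1-j)}{j(d+1-i)}}$ for $i\le j$.

\begin{fact}\label{fact:mat}
$\lambda_{\max}(\beta^{(d)})=(d+1)/2$, and the matrix $(1/\max\{i,j\})_{i,j\in[d]}$ has norm at most $4$.
\end{fact}
Indeed, $(\sqrt{i(d+1-i)})_i$ is a positive eigenvector of $\beta^{(d)}$, and the second claim is Schur's test with the vector $(i^{-1/2})_i$.

\begin{theorem}\label{thm:known}
Let $X$ be a connected $d$-partite top-link path complex and an $\alpha$-top-link expander, with $\alpha\ge0$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{CL26})} The down-up walk has gap at least $\frac1d(1-2\alpha\cos\frac\pi{d+1})$.
\item \textup{(\cite[Theorem 7.2]{LLO25}; also \cite{LL26})} If $\alpha=1/2$, then $\rho_{ij}\le\beta^{(d)}_{ij}$ for all $i,j$.
\end{enumerate}
\end{theorem}

\section{A Local-to-Global Theorem with Errors}\label{sec:l2g}
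The recursion below is that of \cite[Section 3]{LLO25}. We show that it tolerates a bounded error in $\eta$.

\begin{theorem}\label{thm:l2g}
Suppose that every subchain of length $m\ge2$ has $\eta\le\min\{m/2+C,\,m-c\}$. Then $Q_{[d]}\preceq K\sum_j j(d+1-j)Q_j$, where $K$ depends only on $C$ and $c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Theorem~\ref{thm:corr} supplies the hypothesis. The Laplacian of the down-up walk is $\frac1d\sum_jQ_j$, so its gap is at least $4/(Kd(d+1)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2g}]
Let $K_m$ be the best constant for subchains of length $m$, so $K_1\le1$. For such a subchain, indexed by $[m]$, \eqref{eq:pin} and \eqref{eq:split} give
\[ (m-\eta)Q_{[m]}\preceq\sum_j\Big(\sum_{i<j}(j-i)(m+1-j)K_{m-i}+\sum_{i>j}j(i-j)K_{i-1}\Big)Q_j . \]
For each $j$ the weights of the $K$'s add up to $j(m+1-j)(m-1)/2$. So $K_m$ is at most $\frac{m-1}{2(m-\eta)}$ times a weighted average of $K_1,\dots,K_{m-1}$. In particular, $K_m$ is bounded in terms of $m$ and $c$.

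For $m\ge8$, lengths at most $3m/4$ carry at least $1/32$ of the weight. To see this, assume by symmetry that $j\le(m+1)/2$; the terms with $j<i\le j+m/4$ have total weight at least $jm^2/64$. Hence, if $K_l\le K'(2-l^{-1/2})$ for all $l<m$, then for large $m$
\[ K_m\le\frac{m-1}{m-2C}\,K'\Big(2-m^{-1/2}-\frac{\sqrt{4/3}-1}{32}\,m^{-1/2}\Big)\le K'(2-m^{-1/2}). \]
Choose $K'$ to cover the finitely many remaining $m$, and take $K=2K'$.
\end{proof}

\section{Localization Schemes}\label{sec:schemes}
In Sections~\ref{sec:schemes}--\ref{sec:trickle} we fix a $(k,\gamma)$-gapped chain of length $d$, with $\gamma=\gamma_k+\delta$ and $\delta\ge0$. For vectors $x,y$ in any inner product space, put
\[ \cF(x,y)=\lambda(\|x\|^2+\|y\|^2)-2\langle x,y\rangle,\qquad \cF_\delta(x,y)=\cF(x,y)-\delta(\|x\|^2+\|y\|^2). \]

\subsection{Martingale Increments}
Let $L_j=E_{[1,j]}$, with $L_0=I$, and let $M_j=L_{j-1}-L_j$. The $M_j$ are mutually orthogonal projections. For $1\le j\le r\le d$ define
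\[ \cK_j^r=\Ran E_{[1,r]\setminus\{j\}},\qquad \cM_j^r=M_j\cK_j^r . \]
Both spaces shrink as $r$ grows. For a complex, $\cK_j^r$ consists of the functions of the vertices in $T_j$ and in $T_{r+1},\dots,T_d$.

Let $g\in\cK_j^r$. Then $M_mg=0$ for $m<j$. For $j\le m\le r$, \eqref{eq:split} gives $L_{m-1}g\in\cK_m^r$, so $M_mg\in\cM_m^r$. If $M_jg=0$ or $Q_jg=0$, then $g\in\Ran L_r$. So for $j<r$ there is a well-defined linear map
\[ K_j:\cM_j^r\to\cM_{j+1}^r,\qquad K_j(M_jg)=M_{j+1}g\quad(g\in\cK_j^r), \]
and these maps agree for different $r$.

An {\bf invariant family of level $r$} is a sequence of subspaces $Y_j\subseteq\cM_j^r$, $j\in[r]$, with $K_jY_j\subseteq Y_{j+1}$. The largest one is $\cM^r=(\cM_j^r)_j$. Given $y_j\in Y_j$, we write
\[ \bar y_j=K_j^*y_{j+1}\in Y_j\quad(j<r),\qquad \bar y_r=0, \]
where $K_j^*$ is the adjoint of $K_j:Y_j\to Y_{j+1}$. Note that it depends on the family.

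\begin{lemma}[One Block]\label{lem:block}
Let $J=[l,r]\subseteq[d]$ with $|J|\le k$. In the family $\cM^r$, every sequence $(y_j)$ supported on $J$ satisfies $\sum_{j=1}^r\cF_\delta(y_j,\bar y_j)\ge0$.
\end{lemma}
\begin{proof}
For $j\in J$, the functional $Q_jg\mapsto\langle y_j,M_jg\rangle$ is well defined on $Q_j\cK_j^r$. So there is $z_j=Q_jg_j$, with $g_j\in\cK_j^r$, such that $\langle z_j,g\rangle=\langle y_j,M_jg\rangle$ for all $g\in\cK_j^r$. The vector $z_j$ is orthogonal to $\Ran L_r$ and to $\cK_i^r$ for $i\ne j$, since $E_j$ fixes these spaces. For $g\in\cK_i^r$ we have $M_ig=g-L_ig$, and therefore
\[ \langle z_j,M_ig\rangle=\begin{cases}\langle y_j,M_jg\rangle,&i=j,\\ -\langle y_j,M_jg\rangle=-\langle\bar y_{j-1},M_{j-1}g\rangle,&i=j-1,\\0,&\text{otherwise.}\end{cases} \]
So the projection of $z_j$ onto $\cM=\bigoplus_i\cM_i^r$ is $y_j-\bar y_{j-1}$, where $\bar y_0=0$. With $Z=\sum_{j\in J}\|z_j\|^2$ and $z=\sum_{j\in J}z_j$, we get
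\[ Z\ge\sum_j(\|y_j\|^2+\|\bar y_j\|^2),\qquad \|\Pi_\cM z\|^2=\sum_j\|y_j-\bar y_j\|^2 . \]

Let $G=\sum_{j\in J}g_j$ and $f=Q_JG$. By \eqref{eq:split}, $E_JG$ lies in $\cK_{l-1}^r$, or in $\Ran L_r$ if $l=1$. Hence $f\in\sum_i\cK_i^r$. As $L_rf=0$, we get $f=\sum_{m\le r}M_mf\in\cM$. Also $Q_jf=z_j$ for $j\in J$, so $\gamma\|f\|^2\le Z$ by hypothesis. Now $Z=\langle f,z\rangle\le\|f\|\,\|\Pi_\cM z\|$ gives $\|\Pi_\cM z\|^2\ge\gamma Z$, which proves the claim.
\end{proof}

\subsection{Valid Schemes and Slow Schemes}
For $t\in\Z$, the {\bf window} $W_t$ is $\{t+1,\dots,t+k\}$.

\begin{definition}[Schemes]
A {\bf scheme} consists of a set of labels $\omega$ with positions $t(\omega)\in\Z$, orthonormal vectors $e_\omega$, and subspaces
\[ U_j\subseteq\spn\{e_\omega: j\in W_{t(\omega)}\}\qquad(j\ge1). \]
Each position has finitely many labels, and there is a largest position $R$. The {\bf level} of the scheme is $r=\min\{d,R+k\}$.

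The scheme {\bf holds on} an invariant family $Y$ of level $r$ if $\sum_{j=1}^r\cF_\delta(y_j,\bar y_j)\ge0$ for all $y_j\in U_j\otimes Y_j$, with $K_j^*$ acting on the second factor. It is {\bf valid} if it holds on every such family. It is {\bf slow} if $\|\Pi_{U_j^\perp}\Pi_{U_{j+1}}\|\le\sin\theta$ for all $j\ge1$.
\end{definition}

Schemes of level at most $0$ are vacuously valid. A valid scheme also holds on families of higher level, since these restrict to families of its own level. So direct sums of valid schemes are valid. Validity is preserved when we shrink the $U_j$, and when we discard unused labels without changing the level.

Let $\cW_t$ be the scheme with one label, at position $t$, whose $U_j$ is the whole line for $j\in W_t$. Lemma~\ref{lem:block} says that it holds on $\cM^r$, where $r$ is its level.

\begin{lemma}[Removing the Conditioning]\label{lem:pass}
Suppose that a slow scheme of level $r$ is obtained by shrinking a direct sum of valid schemes and of schemes $\cW_t$ of level $r$. Then it is valid.
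\end{lemma}
\begin{proof}
Each summand holds on $\cM^r$, so the scheme does. Let $Y$ be an invariant family of level $r$ and let $y_j\in U_j\otimes Y_j$. Write $Y_j'=\cM_j^r\ominus Y_j$. We construct $y_j'=y_j+\xi_j$ with $\xi_j\in U_j\otimes Y_j'$, going downwards from $\xi_r=0$.

Suppose $y_{j+1}'$ has been chosen, and compute $\bar y_j'$ in the family $\cM^r$. Since $K_jY_j\subseteq Y_{j+1}$, we have $\bar y_j'=\bar y_j+\zeta_j$ with $\zeta_j\in U_{j+1}\otimes Y_j'$. Put $\xi_j=\lambda^{-1}(\Pi_{U_j}\otimes I)\zeta_j$. Slowness gives
\[ \cF_\delta(\xi_j,\zeta_j)\le\cF(\xi_j,\zeta_j)=\lambda\|\zeta_j\|^2-\lambda^{-1}\|(\Pi_{U_j}\otimes I)\zeta_j\|^2\le0 . \]
By orthogonality, $\cF_\delta(y_j',\bar y_j')=\cF_\delta(y_j,\bar y_j)+\cF_\delta(\xi_j,\zeta_j)$. Hence $\sum_j\cF_\delta(y_j,\bar y_j)\ge\sum_j\cF_\delta(y_j',\bar y_j')\ge0$.
\end{proof}

\section{Constructing Valid Schemes}\label{sec:construct}
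Let $s_t(x)=\sin(\theta(x-t))$. Let $\phi_t(j)=s_t(j)$ for $j\in W_t$, and $\phi_t(j)=0$ otherwise. Put $c_*=-2\cos(2h\theta)$, which equals $2$ for even $n$ and $2\lambda$ for odd $n$. Then
\begin{equation}\label{eq:frame}
c_*+e^{2\mathrm ih\theta}+e^{2\mathrm i(n-h)\theta}=0 .
\end{equation}
By the product-to-sum formulas, the vectors $(\sqrt{c_*}\,s_0(j),s_h(j),s_{n-h}(j))$ therefore have constant length, and consecutive ones make the angle $\theta$.

\subsection{Schemes That End in a Single Window}

\begin{proposition}\label{prop:pure}
For each $t$ there is a slow and valid scheme $\cS_t$ with largest position $t$ such that, for $t+n-h\le j\le t+n-1$, the space $U_j$ is spanned by one fixed basis vector. We call it the {\bf top vector}.
\end{proposition}
\begin{proof}
For each $i\in\Z$ take three labels, at positions $in$, $in+h$ and $in+n-h$, with weights $p_\omega$ equal to $c_*$, $1$ and $1$. Let $v(j)=\sum_\omega\sqrt{p_\omega}\,\phi_{t(\omega)}(j)e_\omega$. Only the three labels with positions in $[j-n+1,j]$ contribute to $v(j)$ and $v(j+1)$, and there is one of each kind. So these two vectors make the angle $\theta$.

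Let $\cS_0$ be spanned by the restriction of $v(j)$ to positions at most $0$, and let $\cS_t$ be its translate. The claim about the top vector is immediate. The restriction equals $v(j)$ for $j\le h$. Restricting $v(h+1)$ shortens it and preserves its inner product with $v(h)$. For $j>h$ we have $U_{j+1}\subseteq U_j$. So $\cS_t$ is slow.

The scheme $\cS_t$ is vacuously valid for $t\le-k$. It remains to show that validity of $\cS_t$ and $\cS_{t+h}$ implies that of $\cS_{t+n}$. We shift indices so that $t=0$. Let $o,a,b$ be the labels at $0,h,n-h$. Let $\cA$ be spanned by the restriction of $v(j)$ to the labels of $\cS_0$ together with $a$. Define $\cB$ in the same way, including $b$ as well.

{\bf Step 1: $\cA$ is valid.} Take a second copy $\cS_0'$ of $\cS_0$, with top vector $f$. Modify $\cA\oplus\cS_0'$ at the sites $n-h\le j\le n-1$ by letting $U_j$ be the orthogonal complement, in $\spn\{e_o,e_a,f\}$, of
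\[ \nu(j)=\sqrt{c_*}\,s_0(j)e_a-s_h(j)e_o+s_{n-h}(j)f . \]
This changes nothing at $j=n-h$. Up to that site $\cA$ is spanned by $v(j)$, so these steps are slow. Consecutive normals $\nu(j)$ make the angle $\theta$, and $U_n=\R e_a$ is orthogonal to $\nu(n)$. From site $n$ on, the spaces decrease. So the modified scheme is slow. It lies in $\cS_0\oplus\cS_0'\oplus\cW_h$ and is valid by Lemma~\ref{lem:pass}. It contains $\cA$.

{\bf Step 2: $\cB$ is valid.} Let $f$ now be the top vector of a copy of $\cS_h$. Modify $\cB\oplus\cS_h$ at the sites $n\le j\le n+h-1$ by letting $U_j$ be the orthogonal complement, in $\spn\{e_a,e_b,f\}$, of
\[ \nu(j)=s_h(j)e_b-s_{n-h}(j)e_a+\sqrt{c_*}\,s_0(j)f . \]
Nothing changes at $j=n$, and up to that site $\cB$ is spanned by $v(j)$. Also $U_{n+h}\subseteq\R e_b$ is orthogonal to $\nu(n+h)$. As before, the modified scheme is slow. It lies in $\cA\oplus\cS_h\oplus\cW_{n-h}$, so it is valid, and it contains $\cB$.

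Finally, $\cS_n$ is slow and lies in $\cB\oplus\cW_n$, so it is valid.
\end{proof}

\subsection{A Scheme That Uses Every Window}
To reach the constant $1/2$ we use all windows, with growing weights. We first treat equal weights, leaving enough room to perturb.

For each $t$, take $\cW_t$ with basis vector $e_t$. Take also new copies of $\cS_{t+2h-n}$ and $\cS_t$, with top vectors $f_t$ and $f_t'$, and replace their subspaces by $0$ at all sites $j\ge t+n-1$. These copies remain slow and valid. They are spanned by $f_t$ and $f_t'$ from the sites $t+h$ and $t+n-h$ respectively, up to the site $t+n-2$. Put
\begin{align*}
\chi_t(j)&=c_*^{-1/2}\big(\mathbf 1_{j\ge t+h}\,s_{t+h}(j)f_t+\mathbf 1_{j\ge t+n-h}\,s_{t+n-h}(j)f_t'\big),\\
\nu_t(j)&=s_{t-1}(j)e_t-s_t(j)e_{t-1}+\chi_t(j)-\chi_{t-1}(j).
\end{align*}
Let $\cU^R$ be the direct sum of all these schemes for $t\le R$, shrunk at each site $j$ by the constraints
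\begin{equation}\label{eq:constraints}
U_j\perp\nu_t(j)\qquad\text{for } j-n+2\le t\le\min\{j-1,R\}.
\end{equation}

Fix a step from $j$ to $j+1$, and put $t_0=j-n+1$ and $t_1=\min\{j,R\}$. Let $\cV$ be spanned by the $e_t$ with $t_0\le t\le t_1$ and, for $t_0<t\le t_1$, by the $f_t$ with $t+h\le j$ and the $f_t'$ with $t+n-h\le j$. Every other auxiliary copy is either zero at both sites or absent from the constraints at both sites. It splits off as an orthogonal summand and is slow. So in checking this step we intersect $U_j$ and $U_{j+1}$ with $\cV$, and take complements in $\cV$.

\begin{lemma}\label{lem:slack}
On $\cV$, all singular values of $\Pi_{U_j^\perp}\Pi_{U_{j+1}}$ are at most $\sin\theta$. None equals $\sin\theta$ if $R<j$, and at most one does if $R\ge j$.
\end{lemma}
\begin{proof}
For $w\in U_j^\perp$ we have
\begin{equation}\label{eq:min}
\min_{w'\in U_{j+1}^\perp}\cF(w,w')=\lambda^{-1}\big(\|\Pi_{U_{j+1}}w\|^2-\sin^2\theta\,\|w\|^2\big).
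\end{equation}
We find $w'$ with $\cF(w,w')\le0$, and then determine when the minimum can be zero.

The space $U_j^\perp$ is spanned by the $\nu_t(j)$ with $t_0<t\le t_1$, with the term $\chi_{t_0}$ deleted. (Here $\nu_j(j)=\sin\theta\,e_j$.) So we may assume $t_1>t_0$. Let $a_t$ be the coefficients of $w$. Put $a_{t_0}=a_{t_0+1}$, $a_{t_1+1}=0$ and $b_t=a_t-a_{t+1}$, and define
\[ w_t(x)=a_ts_{t-1}(x)-a_{t+1}s_{t+1}(x),\qquad w(x)=\sum_{t=t_0}^{t_1}\big(w_t(x)e_t+b_t\chi_t(x)\big). \]
Then $w(j)=w$, since $s_{t_0-1}(j)=0$ and $b_{t_0}=0$. Also $w(j+1)\in U_{j+1}^\perp$. Indeed, as $s_{t_0}(j+1)=0$, it differs from $\sum_{t\ge t_0+2}a_t\nu_t(j+1)$ only along $e_{t_0}$, $f_{t_0+1}$ and $f_{t_0+1}'$, which are orthogonal to $U_{j+1}$.

Put $u=j-h$. Call an index $t\in[t_0,t_1]$ {\bf old} if $t\le u$, and {\bf young} otherwise. We let $w'$ agree with $w(j+1)$ except on the young $e_t$.

{\bf Old indices.} Let $[\cdot,\cdot]$ be the symmetric bilinear form on functions with $[g,g]=\cF(g(j),g(j+1))$. Direct computation gives
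\[ [s_a,s_b]=\sin^2\theta\,\cos(\theta(2j+1-a-b)). \]
Write $F_t=[s_t,s_t]$. Since $[s_{t-1},s_{t+1}]=F_t$,
\[ [w_t,w_t]=b_t^2F_t+a_{t+1}^2(F_{t+1}-F_t)-a_t^2(F_t-F_{t-1}). \]
For old $t>t_0$, \eqref{eq:frame} gives $\cF(\chi_t(j),\chi_t(j+1))\le(F_{t+h}+F_{t+n-h})/c_*=-F_t$. This is an equality unless $n$ is odd and $t=u$. In that case the second component of $\chi_t$ vanishes at both sites, while $F_{t+n-h}=\lambda\sin^2\theta>0$.

Now sum over old $t$ and use $F_{t_0}=F_{t_0-1}$. If there is no young index, we get $\cF(w,w')\le0$. Otherwise the old coordinates contribute at most $Ja_{u+1}^2$, where
\[ J=F_{u+1}-F_u=2\sin^2\theta\,(\alpha'-\alpha)\ge0, \]
with $\alpha=\sin((h-1)\theta)\sin(h\theta)>0$ and $\alpha'=\sin(h\theta)\sin((h+1)\theta)$.

{\bf Young indices.} Index these by $i=j-t\in[i_0,h-1]$, where $i_0=j-t_1$. Thus $i_0=0$ exactly when $R\ge j$. Define vectors $x,x',\xi$ on this range by
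\[ x_i=\sin(i\theta),\qquad x_i'=\sin((i+1)\theta),\qquad \xi_i=\cos(i\theta). \]
Let $y$ be the young part of $w$. Telescoping gives $\langle y,x\rangle=\alpha a_{u+1}$. Likewise the young part of $w(j+1)$ has inner product $\alpha'a_{u+1}$ with $x'$. The vectors $\nu_t(j+1)$ with $u+1<t\le t_1$ have no auxiliary component, and they span the young vectors orthogonal to $x'$. So the young part $y'$ of $w'$ may be any vector with $\langle y',x'\rangle=(\alpha'/\alpha)\langle y,x\rangle$.

Choose $y'$ to minimize $\cF(y,y')=\lambda\|y'-y/\lambda\|^2-\lambda^{-1}\sin^2\theta\,\|y\|^2$. With $g=x'-\lambda(\alpha'/\alpha)x$, we obtain
\begin{equation}\label{eq:young}
\lambda\,\cF(w,w')\le y^\top Gy-\sin^2\theta\,\|y\|^2,\qquad G=\frac{gg^\top}{\|x'\|^2}+\frac{\lambda J}{\alpha^2}\,xx^\top .
\end{equation}
The ratio $g_i/x_i'$ decreases in $i$, and its last value is $1-\lambda\sin((h+1)\theta)/\sin(h\theta)>0$. So $G$ has positive entries.

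Suppose $i_0=0$. Telescoping again gives
\[ \langle x,\xi\rangle=\frac{\alpha}{2\sin\theta},\qquad \langle x',\xi\rangle=\frac{\lambda\alpha'}{2\sin\theta}+\sin\theta\,\|x'\|^2 . \]
Hence $\langle g,\xi\rangle=\sin\theta\,\|x'\|^2$ and $G\xi=\sin\theta\,(x'-\lambda x)=\sin^2\theta\,\xi$. By Perron--Frobenius, $\sin^2\theta$ is the largest eigenvalue of $G$, and it is simple.

Suppose $i_0>0$. The ratios $g_i\xi_i/(x_i')^2$ strictly decrease, so deleting initial indices strictly lowers $\langle g,\xi\rangle/\|x'\|^2$. It does not raise $\langle x,\xi\rangle$. So $G\xi<\sin^2\theta\,\xi$ entrywise, and $\lambda_{\max}(G)<\sin^2\theta$. In all cases $\cF(w,w')\le0$.

{\bf Equality.} Suppose the minimum in \eqref{eq:min} is zero. Then our $w'$ attains it, so $z=\lambda w'-w$ is orthogonal to $U_{j+1}^\perp$. On the old coordinates of $\cV$, $z$ is $\sin\theta$ times the derivative of $w(x)$ with respect to $\theta x$ at $x=j+1$. The index $t_0+1$ is old, and
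\[ 0=\langle z,f_{t_0+1}\rangle=b_{t_0+1}\,c_*^{-1/2}\sin\theta\,\cos((n-1-h)\theta). \]
So $b_{t_0+1}=0$. Next let $t\ge t_0+2$ be old with $b_{t-1}=0$, and put $\varphi=\theta(j+1-t)$. In $\langle z,\nu_t(j+1)\rangle$ the terms that do not involve $b_t$ cancel, leaving
\[ 0=b_t\sin\theta\,\big(\cos(\varphi-\theta)\sin(\varphi+\theta)-\tfrac12\sin2\varphi\big)=\tfrac12b_t\sin\theta\sin2\theta . \]
Here the term $-\frac12\sin2\varphi$ comes from $\chi_t$, by \eqref{eq:frame}. So $b_t=0$ for every old $t$. Consequently $w$ is determined by its young part $y$, and $w=0$ if there is no young index. By \eqref{eq:young}, $y=0$ if $i_0>0$, and $y\in\R\xi$ if $i_0=0$.
\end{proof}

\subsection{Quadratic Weights}
Let $\psi$ be the probability distribution on $\{1,\dots,k-1\}$ with $\psi(s)\propto\sin(s\theta)\sin((s+1)\theta)$. It is symmetric about $k/2$. For positive weights $p=(p_t)$ put
\[ v(j)=\sum_t\sqrt{p_t}\,\phi_t(j)e_t,\qquad \hat v(j)=\frac{v(j)}{\|v(j)\|},\qquad O_j=\sum_tp_t\psi(j-t). \]
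On the coordinates $e_t$ with $j\in W_t$ we have
\begin{equation}\label{eq:rec}
v(j-1)+v(j+1)=2\lambda v(j).
\end{equation}
So, up to a common factor, $\langle v(j),v(j+1)\rangle=O_j$ and $2\lambda\|v(j)\|^2=O_{j-1}+O_j$. Thus
\begin{equation}\label{eq:omega}
\langle\hat v(j),\hat v(j+1)\rangle=\lambda(1+\omega_j),\qquad 1+\omega_j:=\frac{2O_j}{\sqrt{(O_{j-1}+O_j)(O_j+O_{j+1})}} .
\end{equation}
Let $\sigma=1/4+\Var(\psi)$. For large $L$ and $t\ge-n$, set
\[ p_t^+=(t+L+n/2)^2-\sigma . \]
These weights have $O_j=(j+L)(j+L+1)$, so $\|v(j)\|\propto j+L$ and $\omega_j=0$.

\begin{proposition}\label{prop:quad}
There is $L_0=L_0(k)$ such that, for all $L\ge L_0$ and all $R$, the scheme spanned by $\sum_{t\le R}\sqrt{p_t^+}\,\phi_t(j)e_t$ is valid.
\end{proposition}
\begin{proof}
Take $p=p^+$. Let $\tau(j)$ be the restriction of $\hat v(j+1)-\lambda\hat v(j)$ to the $e_t$ with $j\in W_t$. It is orthogonal to $v(j)$, because $\omega_j=0$. So there is a unique decomposition
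\[ \sqrt{2n}\,\tau(j)=\sum_{t=j-n+2}^{j-1}\mathbf n_t(j),\qquad \mathbf n_t(j)\in\spn\{e_{t-1},e_t\},\quad \mathbf n_t(j)\perp v(j). \]
For constant weights the same recipe gives $\mathbf n_t(j)=s_{t-1}(j)e_t-s_t(j)e_{t-1}$. Define $\widetilde\cU^R$ like $\cU^R$, using $\mathbf n_t(j)+\chi_t(j)-\chi_{t-1}(j)$ in \eqref{eq:constraints}.

This scheme contains the one in the statement. It lies in the direct sum of $\widetilde\cU^{R-1}$, $\cW_R$ and two valid auxiliary copies. By Lemma~\ref{lem:pass} and induction on $R$, it suffices to show that every $\widetilde\cU^R$ is slow.

As $L\to\infty$, the ratios of neighbouring weights tend to $1$ uniformly. So the constraint vectors converge to the $\nu_t(j)$, uniformly in $j\ge1$. Their $e$-components are linearly independent, so the subspaces converge too. Up to translation, Lemma~\ref{lem:slack} concerns finitely many configurations, one for each value of $j-t_1\in[0,n-1]$. Hence for large $L$ all singular values on $\cV$ are below $\sin\theta$ when $R<j$, and all but possibly the largest are when $R\ge j$.

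Let $R\ge j$. Summing the constraints cancels their auxiliary parts and gives $\tau(j)\perp U_j$ and $\tau(j+1)\perp U_{j+1}$. By \eqref{eq:rec} and the linearity of $\|v(j)\|$ in $j$, the restriction of $\hat v(j)-\lambda\hat v(j+1)$ to the $e_t$ with $j+1\in W_t$ is a multiple of $\tau(j+1)$. Since $\hat v(j)\in U_j$ and $\hat v(j+1)\in U_{j+1}$, it follows that
\[ \Pi_{U_j}\hat v(j+1)=\lambda\hat v(j),\qquad \Pi_{U_{j+1}}\hat v(j)=\lambda\hat v(j+1). \]
So $\sin\theta$ is a singular value, and it must be the largest.
\end{proof}

\section{Trickle-Down Theorems for Block Expanders}\label{sec:trickle}

\begin{theorem}[Correlations at the Threshold]\label{thm:corr}
Every $(k,\gamma_k)$-gapped chain of length $d\ge2$ satisfies
\[ \rho_{ij}^2\le\frac{(i+C)(d+1-j+C)}{j(d+1-i)}\quad(i<j),\qquad\text{and}\qquad \eta\le\min\{d/2+C,\,d-c\}. \]
\end{theorem}

Fix $i$ and a non-zero $g\in\cH_i$. Put $\kappa_m=\|M_mg\|^2$ and $V_j=\sum_{m\ge j}\kappa_m=\|L_{j-1}g\|^2$, so that $V_i=\|g\|^2$. Since $L_{j-1}$ fixes $\cH_j$, an upper bound on $V_j/V_i$ for all $g$ is an upper bound on $\rho_{ij}^2$. As $K_mM_mg=M_{m+1}g$ for $m\ge i$, the indices with $\kappa_m>0$ form an interval $[i,m^*]$. Only $j\le m^*$ needs to be considered.

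\begin{lemma}\label{lem:hardy}
Let $L\ge L_0$. Let $p$ be positive on $[-n,d+1]$, with $p_t/p_t^+$ non-increasing and $\omega_m\ge0$ for $m\in[d]$. Then for $i<j\le m^*$,
\[ V_j\sum_{m=i}^{j-1}\frac{2\omega_m+2\delta}{\kappa_m}\le1 . \]
\end{lemma}
\begin{proof}
The spaces $Y_m=\R M_mg$ form an invariant family of level $d$. In it, $K_m^*$ maps $M_{m+1}g/\kappa_{m+1}$ to $M_mg/\kappa_m$ for $i\le m<m^*$. So Proposition~\ref{prop:quad} gives
\[ \sum_{m=i}^{m^*}\kappa_m^{-1}\,\cF_\delta\big(z_mv(m),z_{m+1}v(m+1)\big)\ge0 \]
for all real $z$ with $z_{m^*+1}=0$, when $v$ is built from the weights $p_t^+\mathbf 1_{t\le R}$. The left side is linear in the weights, and $p$ is a non-negative combination of these truncations. So the inequality holds for $p$. Substitute $z_m=x_m/\|v(m)\|$ and use \eqref{eq:omega} and $\lambda\le1$:
\[ \sum_{m=i}^{m^*}\frac{(x_m-x_{m+1})^2}{\kappa_m}\ \ge\ \sum_{m=i}^{m^*}\frac{2\omega_mx_mx_{m+1}+\delta(x_m^2+x_{m+1}^2)}{\kappa_m}. \]
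Take $x_m=V_{\max\{m,j\}}$. The left side equals $V_j$. On the right, keep only the terms with $m<j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $N=d+1+L$ and $p_t^-=(N-t-n/2)^2-\sigma$. These weights have $O_j=(N-j)(N-j-1)$, so again $\omega_j=0$. For $0\le R\le d$, define
\[ p_t=\begin{cases}p_t^+/p_R^+,&t\le R,\\ p_t^-/p_R^-,&t\ge R,\end{cases}\qquad\quad \eps_R=\frac1{R+L}+\frac1{N-R}. \]
The number $\omega_m$ depends only on $p_{m-k},\dots,p_m$, so it vanishes unless $R<m<R+k$. Within distance $O(1)$ of $R$ we have $p_t=1+O(\eps_R)$, and the second difference of $p$ is $-2\eps_R\mathbf 1_{t=R}+O(\eps_R^2)$. Expanding \eqref{eq:omega} gives
\[ 2\omega_m=-\tfrac12(O_{m-1}-2O_m+O_{m+1})+O(\eps_R^2)=\eps_R\,\psi(m-R)+O(\eps_R^2). \]
Since $\eps_R\le2/L$, we can fix $L=L(k)\ge L_0$ so that $2\omega_m\ge\eps_R'\psi(m-R)$ for all $m$, where $\eps_R'=\eps_R-O(\eps_R^2)\ge\eps_R/2$. Lemma~\ref{lem:hardy} applies to these weights.

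Taking $R=i-1$ and $j=i+1$ gives $\kappa_i\ge(c/d)V_{i+1}$. So every off-diagonal entry of $\rho$ is at most $1-c/d$, and $\eta\le d-c$, after decreasing $c$.

Now let $i-1\le R\le j-k$. Lemma~\ref{lem:hardy} at the site $R+k$ and Jensen's inequality give
\[ \sum_m\psi(m-R)\kappa_m\ge\Big(\sum_m\frac{\psi(m-R)}{\kappa_m}\Big)^{-1}\ge\eps_R'V_{R+k}. \]
Put $\ell_m=\log(V_m/V_{m+1})$ and $S_R=\sum_m\psi(m-R)\ell_m$. For $R<m<R+k$ we have $\kappa_m\le\ell_mV_m\le\ell_me^{CS_R}V_{R+k}$. Hence $S_Re^{CS_R}\ge\eps_R'$, and so $S_R\ge\eps_R-O(\eps_R^2)$. Summing over $R$,
\[ \log\frac{V_i}{V_j}\ \ge\sum_{R=i-1}^{j-k}S_R\ \ge\ \log\frac{(j+L)(N-i)}{(i+L)(N-j)}-\frac{C}{i+L}-\frac{C}{N-j}. \]
This also holds when the sum is empty. Since $ae^{C/a}\le a+e^C$ for $a\ge1$, the bound on $\rho_{ij}$ follows.

Take the constant $C$ in that bound to be an integer, and put $\tilde\beta_{ij}=\beta^{(d+2C)}_{i+C,j+C}\le1$. For $i<j$,
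\[ \rho_{ij}\le\tilde\beta_{ij}\sqrt{\Big(1+\frac Cj\Big)\Big(1+\frac C{d+1-i}\Big)}\le\tilde\beta_{ij}+\frac{C}{2j}+\frac{C}{2(d+1-i)} . \]
Fact~\ref{fact:mat} now gives $\eta\le(d+2C+1)/2+4C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:corr} and \eqref{eq:eta} to the link $X_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
It suffices to treat $\tau=\varnothing$. Let $l=\lceil\sqrt{3/(2\delta)}\,\rceil$. For $i+l\le j\le m^*$, Lemma~\ref{lem:hardy} with $p=p^+$ and Cauchy--Schwarz give $2\delta l^2V_j\le V_{j-l}-V_j$. So $V_j\le V_{j-l}/4$, and $\rho_{ij}\le2^{-\lfloor|i-j|/l\rfloor}$. Bounding row sums gives $\eta-1\le4l-2\le7/\sqrt\delta$. Now use \eqref{eq:eta}.
\end{proof}

\section{Laplacians of Higher Degree}\label{sec:hodge}
Let $A\subseteq[d]$ with $|A|=q-1$, and let $i<j$ lie outside $A$. If they lie between the same consecutive elements $a<b$ of $A\cup\{0,d+1\}$, put
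\[ \beta^A_{ij}=\beta^A_{ji}=\sqrt{\frac{(i-a)(b-j)}{(j-a)(b-i)}} . \]
Otherwise put $\beta^A_{ij}=\beta^A_{ji}=0$. Let $B$ be the matrix indexed by $q$-subsets of $[d]$ with $B(A\cup\{i\},A\cup\{j\})=\beta^A_{ij}$ for $i\ne j$, and with all other entries zero.

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
{\bf Comparison with $B$.} View $f\in C^q$ as a family of functions $f_S\in\Ran E_{[d]\setminus S}$, indexed by the sets $S$ of $q$ parts. Put $x_S=\|f_S\|$. Let $f_{i,A}=\pm f_{A\cup\{i\}}$ be oriented with $i$ first. Expanding the square gives
\begin{equation}\label{eq:garland}
\|\D f\|^2=(d-q)\|f\|^2-\sum_{|A|=q-1}\ \sum_{\substack{i,j\notin A\\ i\ne j}}\langle f_{i,A},f_{j,A}\rangle .
\end{equation}
Write $f_{i,A}=u_i+g_i$ with $u_i=E_{[d]\setminus A}f_{i,A}$. The condition $f\perp\D C^{q-1}$ says that $\sum_iu_i=0$ for each $A$, and then $\sum_{i\ne j}\langle u_i,u_j\rangle\le0$. By \eqref{eq:split}, $g_i\perp g_j$ when $i$ and $j$ lie in different intervals of $[d]\setminus A$. Within one interval, $g_i$ belongs to the space $\cH_i$ of the corresponding subchain.

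In case (1), Theorem~\ref{thm:known}(2) applied in each link gives $\langle g_i,g_j\rangle\le\beta^A_{ij}x_{A\cup\{i\}}x_{A\cup\{j\}}$. Hence
\begin{equation}\label{eq:B}
\gap_q(X)\ge d-q-\lambda_{\max}(B).
\end{equation}
In case (2) we may assume $k\ge3$. On an interval of length $m$, Theorem~\ref{thm:corr} gives
\[ \rho_{ij}\le\beta^{(m)}_{ij}+\frac{C}{\sqrt{ij}}+\frac{C}{\sqrt{(m+1-i)(m+1-j)}} . \]
The two error matrices have rank one and norm $O(\log d)$. Each $S$ contains $q$ sets $A$, so \eqref{eq:B} holds with a loss of $O(q\log d)$.

{\bf The Boolean lattice attains \eqref{eq:B}.} The links of $\mathbb B_d$ on two consecutive parts are hexagons, so \eqref{eq:B} applies to it. For a facet $F_1\subset\dots\subset F_d$, put $v_i=\mathbf 1_{F_i}-\frac{i}{d+1}\mathbf 1\in\R^{d+1}$ and $v_S=\bigwedge_{i\in S}v_i$. Let $x$ be a top eigenvector of $B$, and consider the vector-valued cochain $f_S=x_Sv_S/\|v_S\|$.

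Given $(F_a)_{a\in A}$, the conditional mean of $v_i$ lies in $\spn\{v_a:a\in A\}$. So all $u_i$ vanish, and each coordinate of $f$ is orthogonal to $\D C^{q-1}$. For $a<i<b$ as above, with $F_0=\varnothing$ and $F_{d+1}=[d+1]$, the component of $v_i$ orthogonal to this span is $\mathbf 1_{F_i\setminus F_a}-\frac{i-a}{b-a}\mathbf 1_{F_b\setminus F_a}$. Two such components have cosine $\beta^A_{ij}$. By \eqref{eq:garland}, $\|\D f\|^2=(d-q-\lambda_{\max}(B))\|f\|^2$. Passing to a suitable coordinate of $f$, we conclude that
\[ \gap_q(\mathbb B_d)=d-q-\lambda_{\max}(B). \]

{\bf The explicit bound.} A $q$-set $S$ cuts $[d]\setminus S$ into runs of lengths $r_0,\dots,r_q\ge0$, with sum $d-q$. Put $w_a=\sin\frac{\pi(a+1)}{q+2}$ and
\[ \Psi(S)=\prod_a\sqrt{r_a+1},\qquad \Phi(S)=\sum_aw_ar_a . \]
A non-zero entry $B(S,S')$ corresponds to moving $l\ge1$ elements from a run $a$ to an adjacent run, and then $B(S,S')\Psi(S')/\Psi(S)=1-l/(r_a+1)$. Over $l$, these numbers have sum $r_a/2$ and first moment $r_a(r_a+2)/6$. Therefore
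\[ (d-q)\Phi-\frac{B(\Psi\Phi)}{\Psi}=\frac{1-\cos\frac\pi{q+2}}3\sum_aw_ar_a(r_a+2)+\sum_{a\in\{0,q\}}\frac{r_a}2\Big(\Phi-\frac{r_a+2}3w_a\Big). \]
The last sum is non-negative, because $\Phi\ge w_ar_a$. The sum $\sum_aw_ar_a(r_a+2)$ is at least $3\Phi$. By Cauchy--Schwarz and $w_a\ge2/(q+2)$, it is also at least $\Phi^2/(q+1)\ge2(d-q)\Phi/(q+2)^2$. Schur's test with the positive vector $\Psi\Phi$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the example that \cite{LLO25} gives for $k=2$. Let $\eps\ge0$. Choose $m\in\{0,\dots,d\}$ with probability proportional to $(1+\eps)^{|m-d/2|}$, and let the vertex in $T_i$ be $X_i=\mathbf 1_{i\le m}$. In any link, the possible values of $m$ form an interval, so the complex is connected. If only two non-consecutive parts are free, one of them is constant. So it is a top-link path complex.

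If two consecutive parts are free and neither is constant, the link has three facets, with consecutive weights $a,b,c$. Its second eigenvalue is
\[ \sqrt{\frac{ac}{(a+b)(b+c)}}\le\frac{1+\eps}{2+\eps}. \]
By Theorem~\ref{thm:known}(1), the complex is a $(k,\,1-\frac{2+2\eps}{2+\eps}\cos\frac\pi{k+1})$-block expander. Moreover,
\[ 1+(d-1)\lambda_2(P_\varnothing)\ge\frac{\Var(m)}{\sum_i\Var(X_i)} . \]
For $\eps=0$ this ratio is $(d+1)/2$, which proves the second claim. Given $\gamma<\gamma_k$, fix $\eps>0$ small enough that the complex is a $(k,\gamma)$-block expander. Then $\mathbb E\min\{m,d-m\}=O_\eps(1)$, so $\Var(m)\ge d^2/4-O_\eps(d)$. Since $\sum_i\Var(X_i)\le d/4$, the first claim follows.
\end{proof}

\end{document}
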